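\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The largest eigenvalues of small rank perturbations\\ of the GUE: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of P\'ech\'e's theorem on the Tracy--Widom fluctuations of the largest eigenvalue of a GUE matrix perturbed by a deterministic matrix of growing rank. The integrand of the correlation kernel is written as a product of Weierstrass factors, and each factor is monotone along four fixed rays. The theorem then follows by dominated convergence, for any perturbation whose largest eigenvalue has multiplicity tending to infinity. We also obtain the spacing distribution of the outlying eigenvalues and the phase transition at fixed rank.
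\end{abstract}

\section{Introduction and results}

This paper concerns the largest eigenvalues of a Gaussian Hermitian matrix to which a deterministic matrix of small rank is added. For a fixed rank, the largest eigenvalue undergoes the transition found by Baik, Ben Arous and P\'ech\'e \cite{BBP} for Wishart matrices. The main result of P\'ech\'e \cite{Peche} deals with a rank that grows with the dimension. If the perturbation has a large enough top eigenvalue, of multiplicity $k_N\to\infty$, then $k_N$ eigenvalues leave the bulk and have the local statistics of a large GUE matrix. Our purpose is to prove this more simply, under the same assumptions. We refer to \cite{Peche} with the numbering of its arXiv version.

\begin{definition}
The $N\times N$ GUE with parameter $\sigma^2$ is the law on Hermitian matrices with density proportional to $\exp\{-\operatorname{Tr}V^2/(2\sigma^2)\}$. The Tracy--Widom distribution function \cite{TW} is
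$$F_2^{TW}(x)=\det(I-A)_{L^2(x,\infty)},\qquad A(x,y)=\int_0^\infty \Ai(x+t)\Ai(y+t)\,dt .$$
\end{definition}

Fredholm determinants are understood throughout as the series
$$\det(I-K)_{L^2(J)}=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{J^m}\det\big(K(x_i,x_j)\big)_{i,j=1}^m\,dx .$$
Its terms do not change when $K(x,y)$ is multiplied by $e^{c(y-x)}$.

\subsection{The model}

Let $V$ be drawn from the $N\times N$ GUE with parameter $1$, and let $W_N=\operatorname{diag}(a_1,\dots,a_N)$ be real and deterministic. We denote by $\lambda_1\ge\dots\ge\lambda_N$ the eigenvalues of $M_N=W_N+V/\sqrt N$, and set
$$F_u(w)=\frac{w^2}{2}-uw+\frac1N\sum_{j=1}^N\log(w-a_j).$$
We only use $e^{NF_u}$, $\Re F_u$ and the derivatives of $F_u$, so the branch of the logarithm is irrelevant. On $(\max_j a_j,\infty)$ the function $F_u''$, which does not depend on $u$, increases from $-\infty$ to $1$. Let $w_o$ be its zero there, and define $u_o$ by $F_{u_o}'(w_o)=0$. With $d_j=w_o-a_j>0$, these two equations read
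\begin{equation}\label{crit}
N=\sum_j d_j^{-2},\qquad N(u_o-w_o)=\sum_j d_j^{-1}.
\end{equation}
We also set
\begin{equation}\label{tau}
\tau=\Big(\sum_j d_j^{-3}\Big)^{1/3}=\Big(\frac{NF^{(3)}_{u_o}(w_o)}2\Big)^{1/3},\qquad b_j=\frac1{\tau d_j},\qquad\text{so that}\quad\sum_j b_j^3=1 .
\end{equation}

The perturbations considered in \cite{Peche} are the following.

\begin{hyp}\label{H}
$W_N=\operatorname{diag}(\pi_1,\dots,\pi_1,\pi_2,\dots,\pi_{r_N+1},0,\dots,0)$, where $\pi_1$ is repeated $k_N$ times, and
\begin{itemize}
\item $\pi_1\in\R$ does not depend on $N$;
\item $\pi_2,\dots,\pi_{r_N+1}$ stay in a fixed compact subset of $(-\infty,\pi_1)$;
\item $\alpha_N=\sqrt{k_N/N}$ and $\beta_N=r_N/N$ tend to $0$.
\end{itemize}
\end{hyp}

When $\pi_1>1$ we write $\sigma^2=\pi_1^2/(\pi_1^2-1)$, and we fix $\delta>0$ such that $\pi_1-a_j\ge\delta$ for all $N$ and all $j>k_N$.

\subsection{Results}

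\subsubsection{Growing rank}

The main theorem is the following. Its two parts are Theorems 1.4 and 1.5 of \cite{Peche}.

\begin{theo}\label{main}
Suppose that Assumption \ref{H} holds and that $k_N\to\infty$. Let $x\in\R$.
\begin{itemize}
\item[(i)] If $\pi_1>1$ and $t_r=(w_o-\pi_1)/\alpha_N$, then
$$\lim_{N\to\infty}P\Big(t_r\frac{k_N^{2/3}}{\alpha_N}(\lambda_1-u_o)\le x\Big)=F_2^{TW}(x).$$
\item[(ii)] For every value of $\pi_1$,
$$\lim_{N\to\infty}P\Big(N^{2/3}\Big(\frac{F_{u_o}^{(3)}(w_o)}2\Big)^{-1/3}(\lambda_1-u_o)\le x\Big)=F_2^{TW}(x).$$
\end{itemize}
\end{theo}

We deduce it from a statement that involves neither the rank nor the norm of $W_N$. Its hypothesis is analogous to Lyapunov's condition in the central limit theorem.

\begin{theo}\label{general}
Let $(W_N)$ be any sequence of real diagonal matrices such that $\max_j b_j\to0$. Then, for every $x\in\R$,
$$\lim_{N\to\infty}P\Big(\frac N\tau(\lambda_1-u_o)\le x\Big)=F_2^{TW}(x).$$
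The hypothesis holds whenever the multiplicity of the largest eigenvalue of $W_N$ tends to infinity.
\end{theo}

\begin{remark}
Tracy--Widom limits for general $W_N$ were obtained by saddle point methods in \cite{Joh2,Shch,CP,NV,Rahman}. The statements closest to Theorem \ref{general} are those of Neuschel and Venker \cite{NV} and Rahman \cite{Rahman}, which also treat several times. The former assumes that $N^{-1}\sum_j d_j^{-5}$ is bounded, and the latter that the $d_j$ are bounded away from $0$ and $\infty$. Both conditions fail in case (i) of Theorem \ref{main}, where $w_o-\pi_1=O(\alpha_N)$. Capitaine and P\'ech\'e \cite{CP} allow a fixed number of spikes. For other potentials and a source with a single nonzero eigenvalue, see \cite{BBLP}.
\end{remark}

The companion result in \cite{Peche} describes the spacings between the outlying eigenvalues. Let $\pi_1>1$, $|\xi|<2\sigma$ and $\rho(\xi)=\sqrt{4\sigma^2-\xi^2}/(2\pi\sigma^2)$. Set
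\begin{equation}\label{centre}
u_*=\pi_1+\frac1{\pi_1}+\frac{\alpha_N\xi}{\sigma^2}-\frac{\beta_N}{\pi_1}+\frac1N\sum_{i=2}^{r_N+1}\frac1{\pi_1-\pi_i},\qquad D_N=\frac{\sigma^2k_N\rho(\xi)}{\alpha_N}.
\end{equation}

\begin{definition}
Given $s\ge0$ and a sequence $t_N\to\infty$ with $t_N/k_N\to0$, the spacing function is
$$S_N(\xi,s)=\frac1{2t_N}\#\Big\{j\le N-1:\ \lambda_j-\lambda_{j+1}\le\frac s{D_N},\ |\lambda_j-u_*|\le\frac{t_N}{D_N}\Big\}.$$
\end{definition}

\begin{theo}\label{bulk}
Suppose that Assumption \ref{H} holds with $k_N\to\infty$ and $\pi_1>1$. Let $S(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}$ and $H(s)=\det(I-S)_{L^2(0,s)}$. Then
$$\lim_{N\to\infty}\mathbb E\,S_N(\xi,s)=\int_0^sH''(t)\,dt .$$
\end{theo}

\begin{remark}
This is Theorem 1.3 of \cite{Peche}, up to misprints. We normalize $\rho$ to have mass one and order the eigenvalues decreasingly. The last two terms of $u_*$ carry the signs of \cite[Section 5.4]{Peche}, which are opposite to those printed in the definition of the spacing function there. The proof uses $u_*$ only up to $o(\alpha_N)$, so the signs do not matter when $r_N=0$, for instance.
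\end{remark}

\subsubsection{Fixed rank}

The proof of Theorem \ref{general} also gives Theorems 1.1 and 1.2 of \cite{Peche}. For $m\ge1$, put
$$s^{(m)}(x)=\frac1{2\pi i}\int_\Gamma e^{x\zeta-\zeta^3/3}\zeta^{-m}d\zeta,\qquad t^{(m)}(y)=\frac1{2\pi i}\int_\gamma e^{\omega^3/3-y\omega}\omega^{m-1}d\omega ,$$
with the contours (\ref{contours}) below. Let $F^{TW}_{k+2}(x)$ be the Fredholm determinant on $(x,\infty)$ of the kernel $A(x,y)+\sum_{m=1}^ks^{(m)}(x)t^{(m)}(y)$. This is the distribution function of \cite[Section 3.3]{BBP}. There and in \cite{Peche} it is written as $F_2^{TW}(x)$ times a $k\times k$ determinant.

\begin{theo}\label{fixed}
Suppose that Assumption \ref{H} holds, with $k_N=k\ge1$ and $r_N$ independent of $N$.
\begin{itemize}
\item If $\pi_1<1$, then $P(N^{2/3}(\lambda_1-2)\le x)\to F_2^{TW}(x)$.
\item If $\pi_1=1$, then $P(N^{2/3}(\lambda_1-2)\le x)\to F_{k+2}^{TW}(x)$.
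\item If $\pi_1>1$, then $\sigma^2\sqrt N(\lambda_1-\pi_1-1/\pi_1)$ converges in law to the largest eigenvalue of the $k\times k$ GUE with parameter $\sigma^2$.
\end{itemize}
\end{theo}

\subsection{Sketch of the proof}

We start, as \cite{Peche} does, from the exact formula of Br\'ezin and Hikami \cite{BH} and Johansson \cite{Joh1}. See also \cite[(5.2)]{Joh2}, and \cite[Appendix A]{CNV} for a proof that allows equal $a_j$. It is the only result on the model that we quote.

\begin{prop}\label{kernel}
The $m$-point correlation function of the eigenvalues of $M_N$ is $\det(K_N(u_i,u_j))_{i,j=1}^m$, where
\begin{equation}\label{KN}
K_N(u,v)=\frac N{(2\pi i)^2}\oint dz\int dw\;\frac{e^{NF_v(w)-NF_u(z)}}{w-z}.
\end{equation}
Here $z$ runs counterclockwise around all the $a_j$, and $w$ runs upwards on a vertical line to the right of that contour. In particular $P(\lambda_1\le u)=\det(I-K_N)_{L^2(u,\infty)}$.
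\end{prop}

In \cite{Peche} the kernel is split in two, and $F_u$ is compared with a model function on contours that depend on $N$. The model function and the contours change according to whether $\pi_1>1$, $\pi_1=1$ or $\pi_1<1$. We make no such comparison. The equations (\ref{crit}) let us distribute the Gaussian part of $e^{NF_{u_o}}$ among the $N$ linear factors, so that $e^{NF_{u_o}}$ becomes, exactly, a product of copies of
$$E(z)=(1+z)\,e^{-z+z^2/2}.$$
The modulus of $E$ is monotone on the rays through the nonreal fifth roots of unity. One pair of contours therefore serves for every $W_N$, and the limit is taken by dominated convergence. This is done in Section \ref{sec:edge}, which contains the whole proof of Theorem \ref{main}. In Section \ref{sec:bulk}, a line and a hyperbola play the same role in the bulk. Section \ref{sec:fixed} treats fixed rank.

Some of the ingredients are known. Canonical products appear in the kernel of Dyson's model with infinitely many particles \cite{KT,AL}. Monotonicity along explicit contours, for a general population spectrum, is used by El Karoui \cite{EK} for Wishart matrices. The link between critical points and the local density is due to Biane \cite{Biane}. Extracting the sine kernel as a residue is a standard device, used for this model in \cite{CNV}. Our contribution is the pair of bounds in Lemmas \ref{product} and \ref{hyperbola}, which hold for all $W_N$ and all $N$.

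\section{Proofs of Theorem \ref{main} and Theorem \ref{general}}\label{sec:edge}

\subsection{Rewriting the kernel}

Let $\mathcal C(\theta,R)$ be the contour that comes from infinity along $\arg\zeta=-\theta$, follows the circle $|\zeta|=R$ through the point $R$, and returns to infinity along $\arg\zeta=\theta$. We use
\begin{equation}\label{contours}
\Gamma=\mathcal C(4\pi/5,1),\qquad\gamma=\mathcal C(2\pi/5,10).
\end{equation}
The radii are chosen only so that $\Re\zeta\le1$ on $\Gamma$ and $\Re\omega\ge3$ on $\gamma$. For an entire function $\Phi$, set
$$K_\Phi(x,y)=\frac1{(2\pi i)^2}\int_\Gamma d\zeta\int_\gamma d\omega\;\frac{\Phi(\omega)}{\Phi(\zeta)}\,\frac{e^{x\zeta-y\omega}}{\omega-\zeta}.$$

\begin{lemma}\label{rewrite}
Let $\hat w\ge\max_ja_j$, $\hat u\in\R$ and $\hat\tau>0$. If $\Phi(\zeta)$ is a nonzero constant multiple of $e^{NF_{\hat u}(\hat w+\zeta/\hat\tau)}$, then
$$P(\lambda_1\le\hat u+x\hat\tau/N)=\det(I-K_\Phi)_{L^2(x,\infty)}.$$
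\end{lemma}

\begin{proof}
Substitute $z=\hat w+\zeta/\hat\tau$ and $w=\hat w+\omega/\hat\tau$ in (\ref{KN}). Then
$$\frac{\hat\tau}N\,e^{\hat\tau\hat w(y-x)}K_N\Big(\hat u+\frac{x\hat\tau}N,\hat u+\frac{y\hat\tau}N\Big)$$
is the double integral defining $K_\Phi(x,y)$, taken over other contours. Since the zeros of $\Phi$ lie in $(-\infty,0]$, these can be a loop around the zeros inside $\{\Re\zeta\le1\}$ and the line $\Re\omega=10$. Now $\Phi$ is a polynomial times $e^{c\zeta^2+c'\zeta}$ with $c>0$. Hence $1/\Phi$ has Gaussian decay in the sector $|\arg\zeta|\ge4\pi/5$, and $\Phi$ has Gaussian decay in $2\pi/5\le|\arg\omega|\le\pi/2$. By Cauchy's theorem, the loop can be opened into $\Gamma$ and the line bent into $\gamma$.
\end{proof}

We take $(\hat w,\hat u,\hat\tau)=(w_o,u_o,\tau)$. By (\ref{crit}),
$$e^{NF_{u_o}(w_o+h)-NF_{u_o}(w_o)}=e^{Nh^2/2-N(u_o-w_o)h}\prod_j\Big(1+\frac h{d_j}\Big)=\prod_jE\Big(\frac h{d_j}\Big).$$
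So Lemma \ref{rewrite} gives, for every $N$,
\begin{equation}\label{exact}
P\Big(\frac N\tau(\lambda_1-u_o)\le x\Big)=\det(I-K_{\Phi_N})_{L^2(x,\infty)},\qquad\Phi_N(\zeta)=\prod_jE(b_j\zeta).
\end{equation}

\subsection{Estimate for the product}

Let $\Theta=\{\pm2\pi/5,\pm4\pi/5\}$. Note that $\cos2\theta$ is negative on the rays of $\gamma$ and positive on those of $\Gamma$.

\begin{lemma}\label{product}
Let $\Pi(\zeta)=\prod_jE(b_j\zeta)$ for finitely many $b_j\in(0,1]$. Put $B=\sum_jb_j^3$ and $b=\max_jb_j$.
\begin{itemize}
\item[(a)] If $b|\zeta|\le1/2$, then $|\log\Pi(\zeta)-B\zeta^3/3|\le Bb|\zeta|^4$.
\item[(b)] If $\theta\in\Theta$ and $r\ge0$, then $\dfrac{\log|\Pi(re^{i\theta})|}{\cos2\theta}\ge B\Big(\dfrac{r^2}2-r\Big)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|z|\le1/2$, the series of $\log(1+z)$ gives $|\log E(z)-z^3/3|\le|z|^4$. Summing over $z=b_j\zeta$ proves (a).

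For (b), we use $E'(z)/E(z)=z^2/(1+z)$. With $z=b_jre^{i\theta}$,
$$\frac d{dr}\log|E(z)|=\frac1r\Re\frac{z^3}{1+z}=b_j^3r^2\,\frac{\cos3\theta+b_jr\cos2\theta}{|1+z|^2}.$$
Since $5\theta\in2\pi\mathbb Z$, we have $\cos3\theta=\cos2\theta$. Moreover $|1+z|\le1+b_jr\le1+r$. Therefore
$$\frac1{\cos2\theta}\frac d{dr}\log|E(z)|=b_j^3r^2\frac{1+b_jr}{|1+z|^2}\ge b_j^3\frac{r^2}{1+r}\ge b_j^3(r-1).$$
Integrate from $0$ and sum over $j$.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{limit}
Let entire functions $\Phi_N$ converge locally uniformly to a function $\Phi$ with no zero on $\Gamma$. Suppose that there are $c,C>0$ such that, for large $N$,
\begin{equation}\label{dom}
\frac{\log|\Phi_N(re^{i\theta})|}{\cos2\theta}\ge cr^2-Cr\qquad(\theta\in\Theta,\ r\ge1).
\end{equation}
Then $\det(I-K_{\Phi_N})_{L^2(x_0,\infty)}\to\det(I-K_\Phi)_{L^2(x_0,\infty)}$ for every $x_0\in\R$.
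\end{lemma}

\begin{proof}
Use (\ref{dom}) on the rays and uniform convergence on the two arcs. For large $N$ this gives
$$|\Phi_N(\omega)/\Phi_N(\zeta)|\le C_1e^{-c_1(|\zeta|^2+|\omega|^2)}\qquad(\zeta\in\Gamma,\ \omega\in\gamma),$$
with $c_1,C_1>0$ independent of $N$. Also $|\omega-\zeta|\ge2$. By dominated convergence, $K_{\Phi_N}\to K_\Phi$ pointwise. As $\Re(\zeta-2)\le-1$ and $\Re(\omega-2)\ge1$, we have for $x,y\ge x_0$
$$\big|e^{x(\zeta-2)-y(\omega-2)}\big|\le e^{2x_0-x-y}\big|e^{x_0(\zeta-\omega)}\big| .$$
Hence $|e^{2(y-x)}K_{\Phi_N}(x,y)|\le C_2e^{-x-y}$, with $C_2$ independent of $N$. By Hadamard's inequality, the $m\times m$ determinant in the Fredholm series is at most $m^{m/2}C_2^m\prod_ie^{-2x_i}$ in modulus. Dominated convergence thus applies to the series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By (\ref{tau}), Lemma \ref{product} applies to the function $\Phi_N$ in (\ref{exact}), with $B=1$. Part (a) shows that $\Phi_N\to\Phi(\zeta)=e^{\zeta^3/3}$ locally uniformly, and part (b) is (\ref{dom}). So the probability in (\ref{exact}) tends to $\det(I-K_\Phi)_{L^2(x,\infty)}$. Finally $K_\Phi=A$, because $(\omega-\zeta)^{-1}=\int_0^\infty e^{-t(\omega-\zeta)}dt$ and
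$$\Ai(x)=\frac1{2\pi i}\int_\gamma e^{\omega^3/3-x\omega}d\omega=\frac1{2\pi i}\int_\Gamma e^{x\zeta-\zeta^3/3}d\zeta .$$
If the largest $a_j$ has multiplicity $n$, then so has the largest $b_j$. Then $\sum_jb_j^3=1$ gives $\max_jb_j\le n^{-1/3}$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The largest eigenvalue of $W_N$ has multiplicity $k_N$ if $\pi_1>0$, and at least $N-k_N-r_N$ otherwise. Both tend to infinity, so (ii) follows from Theorem \ref{general} and (\ref{tau}).

For (i), it is enough to show that the ratio of the two normalizations tends to $1$. We have $d_j=\alpha_Nt_r$ for $j\le k_N$, and $d_j\ge\pi_1-a_j\ge\delta$ for $j>k_N$. The first equation in (\ref{crit}) gives $1\le t_r^{-2}+\pi_1^{-2}+\beta_N\delta^{-2}$. Since $\pi_1>1$, $t_r$ is bounded. The cube of the ratio is
$$\Big(\frac{t_rk_N^{2/3}}{\alpha_N}\cdot\frac\tau N\Big)^3=\frac{(\alpha_Nt_r)^3}{k_N}\sum_jd_j^{-3}=1+\frac{\alpha_Nt_r^3}N\sum_{j>k_N}d_j^{-3}=1+O(\alpha_N).\qedhere$$
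\end{proof}

\section{Proof of Theorem \ref{bulk}}\label{sec:bulk}

We first prove a bound that is valid for every $W_N$. Let $u\in\R$, and suppose that $F_u'(p+iq)=0$ for some $p\in\R$ and $q>0$. Set
$$\varrho=\frac{Nq}\pi,\qquad c_j=\frac{a_j-p}q,\qquad\Lambda=\sum_j\frac1{(1+c_j^2)^2}.$$

\begin{prop}\label{sine}
For each $L>0$ there is a constant $C_L$, depending on $L$ only, such that if $\Lambda\ge1$ and $|x|,|y|\le L$, then
$$\Big|\frac{e^{\pi p(y-x)/q}}\varrho K_N\Big(u+\frac x\varrho,u+\frac y\varrho\Big)-S(x,y)\Big|\le\frac{C_L}{\sqrt\Lambda}.$$
\end{prop}

\subsection{Contours}

Put $f(\zeta)=NF_u(p+q\zeta)$. Let $\mathcal H$ be the hyperbola $\{X+iY:\ Y^2=1+X^2/3\}$.

\begin{lemma}\label{hyperbola}
For $T\in\R$ and $X+iY\in\mathcal H$,
$$\Re f(iT)\le\Re f(i)-\frac\Lambda6(|T|-1)^2,\qquad\Re f(X+iY)\ge\Re f(i)+\frac\Lambda3X^2 .$$
\end{lemma}

\begin{proof}
The function $f'(\zeta)-\sum_j(\zeta-c_j)^{-1}$ is affine with real coefficients. The condition $f'(i)=0$ forces it to be $\sum_j(\zeta+c_j)/(1+c_j^2)$. Hence
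$$f'(\zeta)=(1+\zeta^2)G(\zeta),\qquad G(\zeta)=\sum_j\frac1{(1+c_j^2)(\zeta-c_j)}.$$
By symmetry we may assume that $\Im\zeta>0$. From $|\zeta-c_j|^2\le(1+|\zeta|^2)(1+c_j^2)$ we get
$$-\Im G(\zeta)\ge\frac{\Lambda\Im\zeta}{1+|\zeta|^2}.$$
Let $Q(\zeta)=\zeta+\zeta^3/3$, so that $df=G\,dQ$. Since $\Re Q(X+iY)=X(1+X^2/3-Y^2)$ vanishes on $i\R\cup\mathcal H$, along these curves
$$d\Re f=(-\Im G)\,d\Im Q .$$

On the imaginary axis, $d\Im Q=(1-T^2)\,dT$. So $\frac d{dT}\Re f(iT)$ has the sign of $1-T$, and its modulus is at least
$$\Lambda\frac{T|1-T^2|}{1+T^2}\ge\Lambda|1-T|\min(T,1).$$
Integrating from $1$ to $T$ gives the first inequality.

On $\mathcal H$ we have $\Im Q=8Y^3/3-2Y$ and $1+|\zeta|^2=4Y^2-2$. Thus, on each of the halves $X>0$ and $X<0$,
$$\frac{d\Re f}{dY}\ge\Lambda Y\frac{8Y^2-2}{4Y^2-2}\ge2\Lambda Y .$$
Integrating from $Y=1$ gives the second inequality, since $Y^2-1=X^2/3$.
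\end{proof}

\subsection{Estimate for the kernel}

\begin{proof}[Proof of Proposition \ref{sine}]
With $z=p+q\zeta$ and $w=p+q\omega$ in (\ref{KN}), the rescaled kernel is
$$\frac\pi{(2\pi i)^2}\oint d\zeta\int d\omega\;e^{f(\omega)-f(\zeta)}\,\frac{e^{\pi(x\zeta-y\omega)}}{\omega-\zeta}.$$
Let $\zeta$ run over the boundary of $\{|X|\le R,\ Y^2\le1+X^2/3\}$, with $R>\max_j|c_j|$, and move the $\omega$ line to $i\R$. The pole $\omega=\zeta$ is crossed exactly when $\Re\zeta>0$. Its residue contributes
$$\frac\pi{2\pi i}\int_{-i}^ie^{\pi(x-y)\zeta}d\zeta=S(x,y).$$
In the remaining double integral, let $R\to\infty$ with $N$ fixed. The vertical sides disappear, because $\Re\zeta^2\ge2R^2/3-1$ on them and $e^{-f}$ has the Gaussian factor $e^{-Nq^2\zeta^2/2}$. We are left with an integral over $\zeta=X+iY\in\mathcal H$ and $\omega=iT$.

Put $\eta=|T|-1$. We have $|X|\le|\omega-\zeta|$ and $0\le|Y|-1\le|X|$, so $|\eta|\le2|\omega-\zeta|$. Hence $(X^2+\eta^2)^{1/2}\le3|\omega-\zeta|$. Also $|d\zeta|\le2|dX|$. By Lemma \ref{hyperbola}, the integral is bounded by an absolute constant times
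$$\iint_{\R^2}\frac{e^{-\Lambda(X^2+\eta^2)/6+\pi L|X|}}{(X^2+\eta^2)^{1/2}}\,dX\,d\eta\le\frac{2\pi}{\sqrt\Lambda}\int_0^\infty e^{-r^2/6+\pi Lr}\,dr .$$
The last step uses polar coordinates and $\Lambda\ge1$.
\end{proof}

\subsection{The critical points and the spacing function}

We now work under the assumptions of Theorem \ref{bulk}. Write $\xi=2\sigma\cos\theta$ with $0<\theta<\pi$, so that $D_N=N\alpha_N\sigma\sin\theta/\pi$. Let $I_N=[u_*-t_N/D_N,\,u_*+t_N/D_N]$, and let $u=u_N$ be any sequence with $u_N\in I_N$.

Set $g(w)=N^{-1}\sum_{j>k_N}(w-a_j)^{-1}$. Then $g'(\pi_1)\to-\pi_1^{-2}$, and $g''$ is bounded on $|w-\pi_1|\le\delta/2$, uniformly in $N$. By (\ref{centre}), and since $t_N/D_N=o(\alpha_N)$,
$$u=\pi_1+g(\pi_1)+\alpha_N\xi/\sigma^2+o(\alpha_N).$$
Therefore, locally uniformly in $t\ne0$,
$$\frac{F_u'(\pi_1+\alpha_Nt)}{\alpha_N}=t+\frac1t+\frac{g(\pi_1+\alpha_Nt)-g(\pi_1)}{\alpha_N}-\frac\xi{\sigma^2}+o(1)\longrightarrow\frac{t^2-\xi t+\sigma^2}{\sigma^2t}.$$
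The limit vanishes at $t=\sigma e^{i\theta}$. By Hurwitz's theorem, $F_u'$ has a zero $p+iq=\pi_1+\alpha_N(\sigma e^{i\theta}+o(1))$. For this zero, $\varrho/D_N\to1$ and $c_1=\dots=c_{k_N}\to-\cot\theta$. Thus $\Lambda\ge k_N(\sin^4\theta+o(1))\to\infty$. By Proposition \ref{sine}, the kernel
$$\tilde K_u(x,y)=D_N^{-1}K_N(u-x/D_N,\,u-y/D_N),$$
multiplied by a factor of the form $e^{c(y-x)}$, converges to $S$ uniformly on $[0,s]^2$.

Let $n_j$ be the number of eigenvalues in $[\lambda_j-s/D_N,\lambda_j)$. The eigenvalues are almost surely distinct, so $2t_NS_N$ counts the $\lambda_j\in I_N$ with $n_j\ge1$. From $1_{n\ge1}=\sum_{m\ge1}(-1)^{m-1}\binom nm$ and Proposition \ref{kernel}, we see that $\mathbb E\,S_N(\xi,s)$ is the average over $u\in I_N$ of $\mathcal T(\tilde K_u)$, where, with $x_0=0$,
$$\mathcal T(K)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\int_{[0,s]^m}\det\big(K(x_i,x_j)\big)_{i,j=0}^m\,dx_1\cdots dx_m .$$
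By Hadamard's inequality and dominated convergence, $\mathcal T(\tilde K_{u_N})\to\mathcal T(S)$. As the sequence $u_N\in I_N$ was arbitrary, the convergence is uniform on $I_N$. Hence $\mathbb E\,S_N(\xi,s)\to\mathcal T(S)$.

Finally, differentiate the series of $H$ term by term and reflect $x_i\mapsto s-x_i$. This gives $H'(s)=-1+\mathcal T(S)$, and in particular $H'(0)=-1$. So $\mathcal T(S)=\int_0^sH''(t)\,dt$, which proves Theorem \ref{bulk}.\hfill$\square$

\section{Proof of Theorem \ref{fixed}}\label{sec:fixed}

Take $\hat w=\max(\pi_1,1)$ and $\hat u=\hat w+1/\hat w$. Let $\hat\tau=N^{1/3}$ if $\pi_1\le1$, and $\hat\tau=N^{1/2}$ if $\pi_1>1$. The number $\ell$ of $a_j$ equal to $\hat w$ is $0$ if $\pi_1<1$, and $k$ otherwise. For $j>\ell$, put $\hat d_j=\hat w-a_j$ and $\hat b_j=1/(\hat\tau\hat d_j)$. The $\hat d_j$ are bounded away from $0$, and all but a bounded number of them equal $\hat w$.

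Since $1+z=E(z)e^{z-z^2/2}$, Lemma \ref{rewrite} applies with
$$\Phi_N(\zeta)=\zeta^\ell e^{\varepsilon_N\zeta+\kappa_N\zeta^2/2}\prod_{j>\ell}E(\hat b_j\zeta),$$
where
$$\varepsilon_N=\frac1{\hat\tau}\Big(\sum_{j>\ell}\hat d_j^{-1}-\frac N{\hat w}\Big)\to0,\qquad\kappa_N=\frac1{\hat\tau^2}\Big(N-\sum_{j>\ell}\hat d_j^{-2}\Big)=\frac{N(1-\hat w^{-2})+O(1)}{\hat\tau^2}.$$
Moreover $\max_j\hat b_j\to0$, and $B_N=\sum_{j>\ell}\hat b_j^3=(N\hat w^{-3}+O(1))/\hat\tau^3$. So $(\kappa_N,B_N)$ tends to $(0,1)$ if $\pi_1\le1$, and to $(\sigma^{-2},0)$ if $\pi_1>1$. By Lemma \ref{product}(b), the left side of (\ref{dom}) is at least $(\kappa_N+B_N)r^2/2-Cr$, so (\ref{dom}) holds. By Lemmas \ref{product}(a) and \ref{limit},
$$P(\lambda_1\le\hat u+x\hat\tau/N)\to\det(I-K_\Phi)_{L^2(x,\infty)},\qquad\Phi(\zeta)=\begin{cases}\zeta^\ell e^{\zeta^3/3}&\text{if }\pi_1\le1,\\ \zeta^ke^{\zeta^2/(2\sigma^2)}&\text{if }\pi_1>1.\end{cases}$$

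If $\pi_1\le1$, the identity
$$\frac{(\omega/\zeta)^\ell}{\omega-\zeta}=\frac1{\omega-\zeta}+\sum_{m=1}^\ell\frac{\omega^{m-1}}{\zeta^m}$$
gives $K_\Phi(x,y)=A(x,y)+\sum_{m=1}^\ell s^{(m)}(x)t^{(m)}(y)$. This proves the first two assertions.

If $\pi_1>1$, let $\mu$ be the largest eigenvalue of the $k\times k$ GUE with parameter $1$. Apply Lemma \ref{rewrite} in dimension $k$, with the zero perturbation, $\hat w=\hat u=0$ and $\hat\tau=\sigma\sqrt k$. It shows that $\det(I-K_\Phi)_{L^2(x,\infty)}=P(\mu\le\sigma x)$. Hence $\sigma^2\sqrt N(\lambda_1-\pi_1-1/\pi_1)$ converges in law to $\sigma\mu$, which is the third assertion.\hfill$\square$

\end{document}
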